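\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Deformations of non-invertible symmetries of Landau-Ginzburg models}
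\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which deformations of a quasi-homogeneous potential preserve a given spherical fusion category of matrix factorization defects. They form a smooth locus in the universal unfolding, and this locus is linear in suitable flat coordinates. In particular, every first order perturbation that commutes with the defects can be corrected so that the defects and their tensor structure survive to all orders. This was previously known for finite groups and, at the level of defects and fusion rules, for the one variable minimal models.

As an application, we obtain the Frobenius manifolds of the non-crystallographic Coxeter groups as symmetric loci of simple singularities. For $H_3$ and $H_4$, the symmetry is the Fibonacci category.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

\subsection{Background} The B-type defects of a Landau-Ginzburg model with potential $W(x)$ are the matrix factorizations of $W(x)-W(y)$ \cite{BR}. They form a monoidal category with duals \cite{CM,CR}. A finite group of symmetries of $W$ gives a fusion category of invertible defects, but there are also fusion categories of non-invertible defects. The basic examples, for $W=x^h$, were identified by Davydov, Ros Camacho, Runkel \cite{DRR} and Ros Camacho, Wasserman \cite{RW}.

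A widely used principle says that a defect survives any perturbation that commutes with it. See for example \cite{CLSWY}, and \cite{CoR} for its use on the moduli spaces of Calabi-Yau theories. For a group, the principle is clear, since invariant polynomials form a linear space. Recently, Ambrosino, Gaberdiel and Nakayama \cite{AGN} found that it fails for non-invertible defects. The perturbation $x^h+\lambda x^{h-2}$ commutes with a category $SO(3)_{h-2}$ of defects, and yet the non-invertible ones are obstructed at order $\lambda^2$. They also showed, by an explicit factorization, that the obstruction disappears if the potential is corrected to a Dickson polynomial. They proved that this correction is unique within an ansatz and discussed its relation to flat coordinates.

This leaves the general problem open. \emph{Given any potential and any fusion category of defects, can every invariant perturbation be corrected so that the symmetry survives? Exactly which deformations preserve the symmetry?} In the present paper, we answer both questions.

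\subsection{Main results} Throughout, $W\in\C[x]=\C[x_1,\dots,x_n]$ has an isolated critical point at $0$ and is homogeneous of degree $2$ for some positive rational degrees of the $x_i$. Denote by $\Jac$ its Jacobi ring and by $\mu$ the dimension of $\Jac$. Denote by $\cD(W)$ the homotopy category of graded defects of $W$, with even morphisms of degree $0$. (See Subsection \ref{subsec-defects}.)

\begin{definition}\label{def-symmetry}
A \emph{fusion symmetry} of $W$ is a spherical fusion category $\cC$ together with a $\C$-linear monoidal functor $F:\cC\to\cD(W)$ such that, for every simple object $\sigma$, the defect $F(\sigma)$ is isomorphic to one of finite rank and $\End_{\cD(W)}(F(\sigma))=\C$.

We call $\phi\in\Jac$ \emph{invariant} if multiplication by $\phi(x)-\phi(y)$ is null-homotopic on every $F(c)$. The invariant elements form a graded subalgebra $\Jac^\cC$.
\end{definition}

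Choose homogeneous polynomials $\phi_1,\dots,\phi_\mu$ that give a basis of $\Jac$, such that $\phi_1,\dots,\phi_r$ give a basis of $\Jac^\cC$. The universal unfolding of $W$ is
\[
\bW=W+\sum_{i=1}^\mu t_i\phi_i,\qquad \deg t_i=2-\deg\phi_i ,
\]
with base $\cB=\mathrm{Spf}\,\C[[t_1,\dots,t_\mu]]$. Every formal deformation of $W$ is induced from $\bW$ after a change of the variables $x$.

Let $W_s\in\C[x][[s]]$ be a deformation of $W$ with parameters $s=(s_1,\dots,s_k)$. We say that a defect \emph{deforms along $W_s$} if some finite rank representative of it extends to a matrix factorization of $W_s(x)-W_s(y)$. We say that the symmetry deforms along $W_s$ if $F$ lifts to a monoidal functor whose values are such extensions.

\begin{theorem}\label{thm-main}
For every fusion symmetry $(\cC,F)$ of $W$, there is a unique smooth formal subscheme $\cS\subset\cB$ such that the following are equivalent for every formal map $\gamma:\mathrm{Spf}\,\C[[s]]\to\cB$ and the induced family $W_s=\gamma^\ast\bW$.
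\begin{enumerate}[(i)]
\item The symmetry deforms along $W_s$.
\item $F(\sigma)$ deforms along $W_s$ for every simple $\sigma$.
\item The Chern character of $F(\sigma)$ stays in the Brieskorn lattice of $W_s(x)-W_s(y)$ for every simple $\sigma$. (See Section \ref{sec-chern}.)
\item $\gamma$ factors through $\cS$.
\end{enumerate}
The tangent space of $\cS$ is $\Jac^\cC$. More precisely, $\cS$ is given by homogeneous equations $t_j=g_j(t_1,\dots,t_r)$, $j>r$, where $g_j$ has no constant or linear term.
\end{theorem}

We call $\cS$ the \emph{symmetric locus}. For relevant perturbations, the corrections terminate.

\begin{corollary}\label{cor-relevant}
Let $\phi\in\Jac^\cC$ be homogeneous of degree less than $2$. Then there is a polynomial family $W_\lambda=W+\lambda\phi+\lambda^2\psi_2+\cdots+\lambda^l\psi_l$ over which $F$ extends to a monoidal functor. In particular, $\cC$ acts by (ungraded) defects on $W_\lambda$ for every $\lambda\in\C$.
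\end{corollary}

The next theorem identifies the corrections. Every graded splitting of the Brieskorn lattice of $W$ gives a system of flat coordinates $\tau:\cB\to\Jac$. If the splitting is \emph{good}, then these are the flat coordinates of a primitive form of K.~Saito, and $\cB$ is a Frobenius manifold. (See Subsection \ref{subsec-splitting}.)

\begin{theorem}\label{thm-flat}
There is a graded splitting for which $\cS=\tau^{-1}(\Jac^\cC)$. Moreover:
\begin{enumerate}[(a)]
\item If the Hessian of $W$ is invariant, then the splitting can be chosen to be good, and $\cS$ is a Frobenius submanifold of $\cB$.
\item If no two degrees occurring in $\Jac$ differ by a non-zero even integer, then there is only one graded splitting, and it is good. This holds for all simple singularities.
\end{enumerate}
\end{theorem}

Thus the principle quoted above is correct for B-type defects, provided that the perturbation is taken along a line in these flat coordinates.

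Arnold \cite{Ar} and Slodowy \cite{Sl} realized the non-simply-laced Weyl groups by simple singularities with a finite group of symmetries. Our application gives the corresponding realization of the non-crystallographic Coxeter groups. Let $T_h(x,a)$ be the Dickson polynomial, defined by $T_h(v+a/v,a)=v^h+(a/v)^h$. Let $\mathrm{Fib}=SO(3)_3$ be the Fibonacci category.

\begin{theorem}\label{thm-coxeter}
Each potential in the table below has a fusion symmetry by the listed category. Up to a polynomial change of variables, the restriction of $\bW$ to $\cS$ is the listed family, and $\cS$ is the Frobenius manifold of the listed Coxeter group.
\[
\begin{array}{l|l|l|l}
W & \cC & \bW|_\cS & \cS\\ \hline
A_{h-1}:\ x^h,\ h\geq5 & SO(3)_{h-2} & T_h(x,s_1)+s_2 & I_2(h)\\
D_6:\ T_5(x,z) & \mathrm{Fib} & T_5(x,z)+s_1z^2+s_2z+s_3 & H_3\\
E_8:\ x^5+z^3 & \mathrm{Fib} & T_5(x,s_1z+s_2)+z^3+s_3z+s_4 & H_4
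\end{array}
\]
\end{theorem}

The family in the first row is the one found in \cite{AGN}. For that row, what is new is the deformation of the tensor structure and the uniqueness without an ansatz.

\subsection{Structure of the proof} The main point is to deform all the defects at once, together with their fusion maps. A single defect can have a large obstruction space. The whole system has obstruction space $\Jac/\Jac^\cC$, so every obstruction can be absorbed into the potential.

In Section \ref{sec-algebra}, we recall two algebraic facts: homotopy equivalences can be detected on the special fiber, and one can average over a fusion category. In Section \ref{sec-deform}, we write the symmetry as a solution of a curved $A_\infty$-equation and construct $\cS$. In Section \ref{sec-chern}, we use Chern characters to show that the defects deform nowhere else, which completes the proof of Theorem \ref{thm-main}. Theorem \ref{thm-flat} is proved in Section \ref{sec-flat}, and Theorem \ref{thm-coxeter} in Section \ref{sec-coxeter}.

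\subsection{Some remarks} The averaging argument is the one behind Ocneanu rigidity \cite{ENO}. A version for general target categories is in \cite{FGSW}. The use of Chern characters to detect obstructions goes back to the semiregularity theorem of Buchweitz and Flenner \cite{BF}, which Perry \cite{Pe} extended to categories with finite group actions. The implication (iii)$\Rightarrow$(ii) in Theorem \ref{thm-main} is a statement of variational Hodge type, and it does not assume that the individual defects are semiregular.

Zuber \cite{Zu} observed that the non-crystallographic Frobenius manifolds are linear submanifolds of the simply-laced ones. See also \cite{Ka,St}, and \cite{Sh} for another realization of these groups in singularity theory. Theorem \ref{thm-coxeter} exhibits these submanifolds as the loci where a symmetry survives.

Our results concern B-type defects only. In the directions with $\deg t_i\leq0$, they are statements about formal power series. Outside cases (a) and (b), we do not claim that the splitting in Theorem \ref{thm-flat} is good.

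\section{Algebraic Preliminaries}\label{sec-algebra}

\subsection{Defects}\label{subsec-defects} A \emph{graded defect} of $W$ is a free $\C[x,y]$-module $M$ with a $\mathbb{Z}_2\oplus\mathbb{Q}$-grading, bounded below in degree, and an odd endomorphism $\delta$ of degree $1$ with $\delta^2=W(x)-W(y)$. We view $M$ as a $\C[x]$-bimodule. The tensor product is taken over $\C[x]$ with the Koszul sign rule. The unit $I=I_W$ is the Koszul factorization with rows $(x_i-y_i,U_i)$, where $\sum (x_i-y_i)U_i=W(x)-W(y)$. The unitors are induced by the projection $\pi:I\to\C[x]$.

Write $\Hom^\bullet(M,N)$ for the space spanned by the homotopy classes of closed homogeneous maps of all parities and degrees. We use the following standard facts \cite{CM,CR,Dy,KR}.
\begin{itemize}
\item $\End^\bullet(I)=\Jac$, which is purely even. For $\phi\in\Jac$, the endomorphisms $\phi\otimes\id_M$ and $\id_M\otimes\phi$ of $M$ are multiplication by $\phi(x)$ and $\phi(y)$.
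\item If $M$ has finite rank, then $\End^\bullet(M)$ is finite dimensional. Moreover, $M$ is the direct sum of a \emph{minimal} defect, whose differential vanishes at the origin, and of rank one defects having $1$ as an entry. The minimal defect is determined up to isomorphism by the homotopy type of $M$.
\end{itemize}
In a deformation of $M$, an entry $1$ becomes a unit and splits off by row and column operations. So a defect deforms if and only if its minimal representative does.

A defect of $W_s$ is a module $M[[s]]$ with a differential that is a power series in $s$. Morphisms and homotopies are power series too. As in \cite[Definition 2.4.1]{EGNO}, a monoidal functor is a functor with natural isomorphisms $F(c)\otimes F(c')\to F(c\otimes c')$ that are associative, such that $F(\mathbf 1)$ is isomorphic to the unit.

\subsection{Lifting homotopy equivalences} The graded case of the following lemma is essentially \cite[Lemma 2.5]{Wu}. See also \cite[Proposition 8]{KR}.

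\begin{lemma}\label{lemma-lift}
Let $f$ be a closed even morphism of defects of $W_s$ whose reduction modulo $s$ is a homotopy equivalence. Then $f$ is a homotopy equivalence. The same holds over $\C[s]$ if the $s_i$ have positive degrees, $W_s$ and the differentials are homogeneous, and $f$ has degree $0$.
\end{lemma}

\begin{proof}
Lift a contraction of the cone of $f$ modulo $s$ to a map $\eta$, homogeneous in the graded case. Then $\delta\eta+\eta\delta=1-e$, where $e$ commutes with $\delta$ and vanishes modulo $s$. The series $\sum e^j$ converges $s$-adically. In the graded case, it is finite on each element since the grading is bounded below. So $\eta\sum e^j$ contracts the cone.
\end{proof}

\subsection{Averaging over a fusion category} From now on, fix a fusion symmetry $(\cC,F)$. We may assume that $\cC$ is strict. The letters $\sigma,\sigma'$ run over representatives of its simple objects. Recall that $\dim\cC=\sum_\sigma(\dim\sigma)^2\neq0$ \cite[Theorem 2.3]{ENO}. In this subsection, we omit $F$ and its structure isomorphisms from the notation.

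Let $K^0=\End^\bullet(I)=\Jac$. For $k\geq1$, let $K^k$ be the space of families $f_{c_1,\dots,c_k}\in\End^\bullet(c_1\otimes\cdots\otimes c_k)$ that are natural with respect to morphisms of $\cC$. The Davydov-Yetter differential $\partial:K^k\to K^{k+1}$ is
\begin{align*}
(\partial f)_{c_0,\dots,c_k}={}&\id\otimes f_{c_1,\dots,c_k}+\sum_{i=1}^k(-1)^if_{c_0,\dots,c_{i-1}\otimes c_i,\dots,c_k}\\
&+(-1)^{k+1}f_{c_0,\dots,c_{k-1}}\otimes\id .
\end{align*}
In particular, $\partial\phi=\phi(y)-\phi(x)$ for $\phi\in K^0$, so $H^0(K)=\Jac^\cC$.

For a defect $Z$ and $f\in\End^\bullet(Z\otimes\sigma)$, let $\tr_\sigma(f)\in\End^\bullet(Z)$ be the partial trace defined by the duality maps of $\cC$. For $\phi\in\Jac$, put
\begin{equation}\label{def-P}
L_\sigma(\phi)=\tr_\sigma(\id_\sigma\otimes\phi),\qquad P=\frac1{\dim\cC}\sum_\sigma(\dim\sigma)L_\sigma .
\end{equation}

\begin{lemma}\label{lemma-average}
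$H^k(K)=0$ for $k\geq1$. The map $P$ is a degree preserving, $\Jac^\cC$-linear projection of $\Jac$ onto $\Jac^\cC$.
\end{lemma}

\begin{proof}
For a family $f_c\in\End^\bullet(Z\otimes c)$ natural in $c$, define
\[
\Av(f)=\frac1{\dim\cC}\sum_\sigma(\dim\sigma)\,\tr_\sigma(f_\sigma).
\]
We claim that, for every object $b$ of $\cC$,
\begin{equation}\label{eq-slide}
\Av(c\mapsto f_{b\otimes c})=\Av(f)\otimes\id_b .
\end{equation}
Choose bases $\{\iota_\alpha\}$ of $\Hom(\sigma',b\otimes\sigma)$ and $\{p_\alpha\}$ of $\Hom(b\otimes\sigma,\sigma')$ that are dual under the trace pairing. Then $\id_{b\otimes\sigma}=\sum_{\sigma',\alpha}(\dim\sigma')\iota_\alpha p_\alpha$. By naturality,
\[
f_{b\otimes\sigma}=\sum_{\sigma',\alpha}(\dim\sigma')(\id\otimes\iota_\alpha)f_{\sigma'}(\id\otimes p_\alpha).
\]
Bending the legs $\sigma$ and $\sigma'$ turns $\iota_\alpha$ and $p_\alpha$ into maps $\hat\iota_\alpha:\sigma^\ast\to\sigma'^\ast\otimes b$ and $\hat p_\alpha:\sigma'^\ast\otimes b\to\sigma^\ast$. Since $\cC$ is spherical, these are again dual bases. So $\sum_{\sigma,\alpha}(\dim\sigma)\hat\iota_\alpha\hat p_\alpha=\id_{\sigma'^\ast\otimes b}$. By the zigzag identities,
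\begin{align*}
&\tr_\sigma\big((\id\otimes\iota_\alpha)f_{\sigma'}(\id\otimes p_\alpha)\big)\\
&\qquad=(\id_Z\otimes\widetilde{\mathrm{ev}}_{\sigma'}\otimes\id_b)(f_{\sigma'}\otimes\hat\iota_\alpha\hat p_\alpha)(\id_Z\otimes\mathrm{coev}_{\sigma'}\otimes\id_b).
\end{align*}
Multiply by $\dim\sigma\dim\sigma'$ and sum over $\sigma,\alpha$, and then over $\sigma'$. This gives \eqref{eq-slide}. No signs occur, because $f$ is only tensored with even maps.

Apply $\Av$ to the last argument to get maps $\Av:K^{k+1}\to K^k$. Using \eqref{eq-slide} on the term $i=k$ of $\partial f$, we find
\[
\Av(\partial f)=\partial\Av(f)+(-1)^{k+1}f\qquad\text{for } f\in K^k,\ k\geq1.
\]
So $H^k(K)=0$ for $k\geq1$. For $\phi\in K^0$, we have $P\phi=\phi+\Av(\partial\phi)$. Hence $P$ is the identity on $\Jac^\cC$, and $\partial P\phi=\partial\phi-\partial\phi=0$. Finally, if $\psi$ is invariant, then $\id_\sigma\otimes\psi=\psi\otimes\id_\sigma$ can be pulled out of the partial trace. So $P(\psi\phi)=\psi P(\phi)$.
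\end{proof}

\section{Deforming a Fusion Symmetry}\label{sec-deform}

\subsection{Coherent actions} Let $D_\sigma$ be the minimal representative of $F(\sigma)$, with $D_{\mathbf 1}=I$. Then $D(c)=\bigoplus_\sigma\Hom(\sigma,c)\otimes D_\sigma$ is a functor from $\cC$ to defects and closed maps, and it represents $F$. Let $X(c)$ be the bimodule $D(c)$ with its parity reversed and its degree lowered by $1$.

For $k\geq1$, let $\fg^k$ be spanned by the homogeneous families of bimodule maps
\[
f_{c_1,\dots,c_k}:X(c_1)\otimes\cdots\otimes X(c_k)\to X(c_1\otimes\cdots\otimes c_k)
\]
that are natural in each $c_i$. We call $k$ the \emph{arity}. Since $\cC$ is semisimple, such a family amounts to an arbitrary choice of its values on simple objects. Let $\fg=\prod_k\fg^k$, where the product is taken in each parity and degree. With the Koszul sign rule, define
\[
f\circ g=\sum f(\id\otimes\cdots\otimes g\otimes\cdots\otimes\id),\qquad [f,g]=f\circ g-(-1)^{|f||g|}g\circ f .
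\]
This is the Gerstenhaber bracket, and it makes $\fg$ a Lie superalgebra.

For $\phi\in\C[x]$, let $\kappa(\phi)\in\fg^1$ be multiplication by $\phi(x)-\phi(y)$. On a tensor product, the sum of these multiplications over all factors telescopes to $\phi(x)-\phi(y)$ in the outer variables. Therefore $\kappa(\phi)$ is central in $\fg$.

\begin{definition}
A \emph{coherent action} on $W$ is an odd element $m=m_1+m_2+\cdots$ of $\fg$ of degree $1$ such that
\begin{equation}\label{eq-MC}
m\circ m=\kappa(W).
\end{equation}
\end{definition}

We use the usual dictionary for $A_\infty$-relations. In arity $1$, equation \eqref{eq-MC} says that $m_1$ makes each $D(c)$ a defect. In arity $2$, it says that $m_2$ gives closed maps $D(c)\otimes D(c')\to D(c\otimes c')$. In arity $3$, it says that these maps are associative up to the homotopy $m_3$. So $F$ provides $m_1,m_2,m_3$ that satisfy \eqref{eq-MC} in arities at most $3$. Fix such $m_1$ and $m_2$.

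The operator $\bd_1=[m_1,-]$ is the differential of the morphism complexes that make up $\fg^k$. The structure isomorphisms of $F$ identify $H(\fg^k,\bd_1)$ with $K^k$, up to a shift. Under this identification, $[m_2,-]$ induces $\pm\partial$. This is the standard identification of the bracket with a product and the Hochschild differential. So Lemma \ref{lemma-average} gives the following.

\begin{lemma}\label{lemma-step}
Suppose that $o\in\fg^k$ is homogeneous, $\bd_1o=0$, and $[m_2,o]$ is $\bd_1$-exact.
\begin{enumerate}[(a)]
\item If $k\geq2$, then $o=[m_2,\nu]+\bd_1\nu'$ for some $\nu\in\fg^{k-1}$ with $\bd_1\nu=0$ and some $\nu'\in\fg^k$.
\item If $k=1$, then $o=\kappa(\psi)+\bd_1\nu'$ for some $\psi$ in the span of $\phi_{r+1},\dots,\phi_\mu$ and some $\nu'\in\fg^1$. We have $\psi=0$ if $o$ is $\bd_1$-exact.
\end{enumerate}
All these elements can be chosen to be homogeneous.
\end{lemma}

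We will also use the identity $[m,m\circ m]=0$ for odd $m$, which follows from the Jacobi identity. Since $\kappa$ takes central values, it gives
\begin{equation}\label{eq-bianchi}
[m,\,m\circ m-\kappa(\phi)]=0\quad\text{for every odd $m$ and every $\phi$.}
\end{equation}

\begin{lemma}\label{lemma-coherent}
$m_1$ and $m_2$ extend to a coherent action.
\end{lemma}

\begin{proof}
Suppose that $o=m\circ m-\kappa(W)$ vanishes in arities less than $k$, where $k\geq4$. The components of \eqref{eq-bianchi} of arities $k$ and $k+1$ are $\bd_1o_k=0$ and $[m_2,o_k]+\bd_1o_{k+1}=0$. Write $o_k=[m_2,\nu]+\bd_1\nu'$ as in Lemma \ref{lemma-step}, and replace $m$ by $m-\nu-\nu'$. This does not change $m_1$ or $m_2$. The terms quadratic in $\nu+\nu'$ have arity at least $2k-3>k$. So \eqref{eq-MC} now holds in arities at most $k$. Each component of $m$ is changed at most twice, so the process converges.
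\end{proof}

\subsection{The obstruction space} Fix a coherent action $m$ as in Lemma \ref{lemma-coherent}, and put $\bd=[m,-]$. Then $\bd^2=[\kappa(W),-]=0$.

\begin{lemma}\label{lemma-obstruction}
Every homogeneous $o\in\fg$ with $\bd o=0$ can be written as $o=\kappa(\psi)+\bd\nu$, where $\nu\in\fg$ and $\psi\in\mathrm{span}(\phi_{r+1},\dots,\phi_\mu)$ are homogeneous. If $o_1$ is $\bd_1$-exact, then we can take $\psi=0$.
\end{lemma}

\begin{proof}
The component of lowest arity of a $\bd$-closed element satisfies the hypotheses of Lemma \ref{lemma-step}. By part (b), we can subtract $\kappa(\psi)+\bd\nu'$ from $o$ and get a closed element that starts in arity at least $2$. If a closed element starts in arity $k\geq2$, then, by part (a), we can subtract $\bd(\nu+\nu')$ and get one that starts in arity at least $k+1$. The sum of these corrections converges in $\fg$.
\end{proof}

\subsection{Construction of the symmetric locus}

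\begin{proposition}\label{prop-existence}
There are homogeneous power series $g_j(t_1,\dots,t_r)$, $j>r$, without constant or linear terms, such that the symmetry deforms along
\[
W_t=W+\sum_{i\leq r}t_i\phi_i+\sum_{j>r}g_j(t_1,\dots,t_r)\phi_j .
\]
All the data of this deformation can be chosen to be homogeneous.
\end{proposition}

\begin{proof}
We construct $W_t$ and an odd homogeneous series $m(t)\in\fg[[t_1,\dots,t_r]]$ with $m(0)=m$ such that $m(t)\circ m(t)=\kappa(W_t)$. Start with $m(t)=m$ and $g_j=0$. Suppose that, for some $k\geq1$,
\[
m(t)\circ m(t)-\kappa(W_t)=\sum_{|\alpha|=k}t^\alpha o_\alpha+(\text{terms of order}>k).
\]
By \eqref{eq-bianchi}, $\bd o_\alpha=0$. Write $o_\alpha=\kappa(\psi_\alpha)+\bd\nu_\alpha$ as in Lemma \ref{lemma-obstruction}. Replace $m(t)$ by $m(t)-\sum t^\alpha\nu_\alpha$, and $W_t$ by $W_t+\sum t^\alpha\psi_\alpha$. Then the equation holds through order $k$. When $k=1$, the elements $o_\alpha$ are $-\kappa(\phi_i)$ with $i\leq r$. These are $\bd_1$-exact because $\phi_i$ is invariant. So the $g_j$ have no linear terms.

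In the limit, $m_1(t)$ deforms each $D(c)$ along $W_t$. The maps $m_2(t)$ are natural, closed and associative up to homotopy. They are homotopy equivalences by Lemma \ref{lemma-lift}.

It remains to check the unit. We extend $\id_I$, order by order, to a closed homogeneous map from $I_{W_t}$ to the deformation of $D(\mathbf 1)$. The obstructions lie in the odd part of $\End^\bullet(I)$, which is zero. The resulting map is a homotopy equivalence by Lemma \ref{lemma-lift}.
\end{proof}

Define $\cS\subset\cB$ by the equations $t_j=g_j(t_1,\dots,t_r)$, $j>r$.

\begin{proof}[Proof of Corollary \ref{cor-relevant}]
More generally, pull the deformation in Proposition \ref{prop-existence} back to any graded linear subspace of $\Jac^\cC$ whose coordinates have positive degrees. The $g_j$ become polynomials, since they are homogeneous. All the modules are bounded below in degree, so every homogeneous map sends each element to a polynomial in the parameters. Hence the deformation is defined over the polynomial ring. By the graded case of Lemma \ref{lemma-lift}, the fusion maps and the unit map are homotopy equivalences over this ring. So we can evaluate the parameters at any complex numbers. The corollary is the case of the line spanned by $\phi$.
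\end{proof}

\section{Chern Characters and the Symmetric Locus}\label{sec-chern}

\subsection{Brieskorn lattices} Let $U$ be a homogeneous polynomial of degree $2$ in $N$ variables with an isolated critical point, and let $\Omega^\ast$ denote the polynomial differential forms. For a variable $u$ of degree $2$, set
\[
H(U)=\Omega^N((u))\big/(ud+dU\wedge)\,\Omega^{N-1}((u)).
\]
The Brieskorn lattice $H^0(U)$ is the image of $\Omega^N[[u]]$. It is a free $\C[[u]]$-module, and $H^0(U)/uH^0(U)=\Omega^N/dU\wedge\Omega^{N-1}$ is the Jacobi ring of $U$ times the volume form \cite{LLSS,Sa}. For a deformation $U_s$, define the deformed lattice
\[
\cL(U_s)=\left\{[e^{(U_s-U)/u}\omega]\ \middle|\ \omega\in\Omega^N[[u,s]]\right\}\subset H(U)[[s]].
\]

\begin{lemma}\label{lemma-basis}
Let $\omega_i\in\Omega^N$ give a basis of $\Omega^N/dU\wedge\Omega^{N-1}$. Then the classes $e_i(s)=[e^{(U_s-U)/u}\omega_i]$ form a basis of $\cL(U_s)$ over $\C[[u,s]]$ and a basis of $H(U)[[s]]$ over $\C((u))[[s]]$.
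\end{lemma}

\begin{proof}
The second statement holds because it holds at $s=0$. By successive approximation, any $\omega\in\Omega^N[[u,s]]$ equals $\sum f_i\omega_i+(ud+dU_s\wedge)\eta$ with $f_i\in\C[[u,s]]$. Moreover,
\begin{equation}\label{eq-gauge}
e^{(U_s-U)/u}(ud+dU_s\wedge)=(ud+dU\wedge)e^{(U_s-U)/u}.
\end{equation}
So the $e_i(s)$ span $\cL(U_s)$.
\end{proof}

Write $V=W(x)-W(y)$ and $V_s=W_s(x)-W_s(y)$. Taking products of bases, we see that the wedge product identifies $\cL(W_s)\otimes\cL(-W_s)$ with $\cL(V_s)$.

\subsection{The Chern character of a defect} Let $D$ be a defect of finite rank. Its differential is a pair of square matrices $A,B$ with $AB=BA=V\cdot\id$. Define
\[
\omega(D)=\tr\big((dA\wedge dB)^n\big)\in\Omega^{2n},\qquad \ch(D)=[\omega(D)]\in H^0(V).
\]
For graded $D$, the form $\omega(D)$ is homogeneous of degree $2n$. Condition (iii) of Theorem \ref{thm-main} means that $\ch(D_\sigma)\in\cL(V_s)$ for all $\sigma$. The next lemma is the flatness of the Chern character under the Gauss-Manin connection.

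\begin{lemma}\label{lemma-flat}
If $D_s$ is a deformation of $D$ along $W_s$, then $\ch(D)=[e^{(V_s-V)/u}\omega(D_s)]$. In particular, $\ch(D)\in\cL(V_s)$.
\end{lemma}

\begin{proof}
Let $\hat d$ be the exterior derivative in all the variables $x,y,s$, and put $\Theta=\tr((\hat dA_s\wedge\hat dB_s)^n)$. Clearly $\hat d\Theta=0$. After inverting $V_s$, we have $B_s=V_sA_s^{-1}$. So
\[
\hat dV_s\wedge\Theta=(-V_s)^n\,\hat dV_s\wedge\tr\big((\hat dA_s\cdot A_s^{-1})^{2n}\big)=0,
\]
because the trace of an even power of a matrix of $1$-forms vanishes.

Write $\Theta=\omega+\sum ds_i\wedge\eta_i+\cdots$, where $\omega=\omega(D_s)$ and the omitted terms are at least quadratic in the $ds_i$. The two identities above give $\partial_{s_i}\omega=d\eta_i$ and $(\partial_{s_i}V_s)\,\omega=dV_s\wedge\eta_i$. By \eqref{eq-gauge},
\[
\partial_{s_i}[e^{(V_s-V)/u}\omega]=u^{-1}[e^{(V_s-V)/u}(ud+dV_s\wedge)\eta_i]=0 .
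\]
So this class is equal to its value at $s=0$.
\end{proof}

\subsection{Defect operators} We need the following results of Carqueville and Murfet \cite[Sections 5--8]{CM}. A finite rank defect $D$ has $D^\vee[n]$ as both its left and its right dual. The duality maps are given by explicit formulas, which are homogeneous when $D$ is graded. Encircling $\phi\in\Jac$ by $D$ using these maps gives an operator $E_D$ on $\Jac$. It satisfies $E_I=\id$ and
\begin{equation}\label{eq-CM}
E_D(\phi)=\pm\,\mathrm{Res}_y\left[\frac{\phi(y)\,\str(\partial_{y_1}\delta\cdots\partial_{y_n}\delta\,\partial_{x_1}\delta\cdots\partial_{x_n}\delta)\,dy}{\partial_{y_1}W,\dots,\partial_{y_n}W}\right].
\end{equation}
Modulo the Jacobian ideal of $V$, the supertrace in \eqref{eq-CM} is skew-symmetric in the $2n$ derivatives \cite[Section 3.2]{PV}. Also $\str((d\delta)^{2n})=\pm2\,\omega(D)$. So, up to a non-zero constant that depends only on $n$,
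\begin{equation}\label{eq-kernel}
\text{$\ch(D)$ modulo $u$ is the kernel of $E_D$ with respect to the residue pairing.}
\end{equation}

\begin{lemma}\label{lemma-compare}
$E_{D_\sigma}=\epsilon_\sigma L_\sigma$ for some $\epsilon_\sigma\in\C\setminus\{0\}$.
\end{lemma}

\begin{proof}
$F(\sigma^\ast)$ is also both a left and a right dual of $D_\sigma$. By uniqueness of duals, there are homogeneous isomorphisms $\alpha,\beta:F(\sigma^\ast)\to D_\sigma^\vee[n]$ that match the left and the right duality maps, respectively. So $E_{D_\sigma}$ is obtained from $L_\sigma$ by inserting the automorphism $\beta^{-1}\alpha$ on the loop. Since $\End^\bullet(F(\sigma^\ast))$ is finite dimensional, a homogeneous automorphism has degree $0$. By Definition \ref{def-symmetry}, it is a scalar.
\end{proof}

\begin{corollary}\label{cor-invariant}
Let $\psi\in\Jac$. If $(\psi(x)-\psi(y))\,\omega(D_\sigma)$ vanishes modulo the Jacobian ideal of $V$ for every $\sigma$, then $\psi$ is invariant.
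\end{corollary}

\begin{proof}
By \eqref{eq-kernel}, $E_{D_\sigma}(\psi)=\psi E_{D_\sigma}(1)$. So $L_\sigma(\psi)=\psi L_\sigma(1)=(\dim\sigma)\psi$, and $P\psi=\psi$. Now apply Lemma \ref{lemma-average}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}} Proposition \ref{prop-existence} gives (iv)$\Rightarrow$(i). The implication (i)$\Rightarrow$(ii) is clear, and Lemma \ref{lemma-flat} gives (ii)$\Rightarrow$(iii).

Assume (iii). Let $\gamma'$ be the map to $\cS$ whose first $r$ coordinates are those of $\gamma$, and let $W'_s=\gamma'^\ast\bW$. Suppose that $\gamma\neq\gamma'$. Then, for some $k\geq1$,
\[
W_s-W'_s=\sum_{|\alpha|=k}s^\alpha\psi_\alpha+(\text{terms of order}>k),
\]
where the $\psi_\alpha$ lie in the span of $\phi_{r+1},\dots,\phi_\mu$ and are not all zero.

Both families satisfy (iii). So, for each $\sigma$, there are $\omega,\omega'\in\Omega^{2n}[[u,s]]$ with
\[
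[e^{(V_s-V)/u}\omega]=\ch(D_\sigma)=[e^{(V'_s-V)/u}\omega'].
\]
At $u=s=0$, the form $\omega$ agrees with $\omega(D_\sigma)$ modulo the Jacobian ideal. Subtracting the two expressions, we get, modulo terms of order greater than $k$ in $s$,
\[
\Big[e^{(V'_s-V)/u}\Big(\omega-\omega'+u^{-1}\sum_{|\alpha|=k}s^\alpha(\psi_\alpha(x)-\psi_\alpha(y))\,\omega|_{s=0}\Big)\Big]=0 .
\]
Expand this class in the basis of Lemma \ref{lemma-basis} for $V'_s$. The term $\omega-\omega'$ contributes no pole in $u$. So the coefficient of $u^{-1}s^\alpha$ is the class of $(\psi_\alpha(x)-\psi_\alpha(y))\,\omega(D_\sigma)$ modulo the Jacobian ideal, and this class must vanish. By Corollary \ref{cor-invariant}, every $\psi_\alpha$ is invariant. But the span of $\phi_{r+1},\dots,\phi_\mu$ is a complement of $\Jac^\cC$. So every $\psi_\alpha$ is zero, which is a contradiction. This proves (iv).

The equivalence determines $\cS$ among smooth formal subschemes, and the description of $\cS$ is part of Proposition \ref{prop-existence}. \qed

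\section{Flat Coordinates}\label{sec-flat}

\subsection{Splittings}\label{subsec-splitting} Write $H=H(W)$ and $H^0=H^0(W)$. A \emph{graded splitting} is a subspace $G\subset H^0$, spanned by homogeneous elements, that maps isomorphically onto $H^0/uH^0=\Jac\cdot dx$. We identify $G$ with $\Jac$. Every graded splitting contains $[dx]$, since this class spans the lowest degree of $H^0$.

We have $H=H^0\oplus u^{-1}G[u^{-1}]$. Using Lemma \ref{lemma-basis} order by order in $t$, we get
\begin{equation}\label{eq-birkhoff}
H[[t]]=\cL(\bW)\oplus u^{-1}G[u^{-1}][[t]].
\end{equation}
So there is a unique element of $\cL(\bW)$ of the form
\[
J=[dx]+u^{-1}\tau(t)+u^{-2}J_2(t)+\cdots,\qquad \tau,J_2,\ldots\in G[[t]].
\]
We have $\tau=\sum t_i\phi_i+(\text{higher order terms})$, so $\tau$ is a coordinate system on $\cB$. These are the flat coordinates of $G$. The same construction applies to any family induced from $\bW$, and it commutes with pullback by uniqueness.

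Let $\langle-,-\rangle:H^0\times H^0\to\C[[u]]$ be K.~Saito's higher residue pairing, divided by $u^n$. It is homogeneous and sesquilinear with respect to $u\mapsto-u$. It satisfies $\langle a,b\rangle(u)=\langle b,a\rangle(-u)$ and reduces to the residue pairing modulo $u$. The splitting $G$ is \emph{good} if $\langle G,G\rangle\subset\C$. In this case, by Li, Li, Saito \cite{LLS} and Li, Li, Saito, Shen \cite[Section 3]{LLSS}, $e^{-(\bW-W)/u}J$ is a primitive form, and $\tau$ is the flat coordinate system of its Frobenius manifold. In these coordinates, the metric is the residue pairing on $\Jac$, and the product of two coordinate vector fields is
\begin{equation}\label{eq-product}
\partial_{\tau_i}\cdot\partial_{\tau_j}=\partial_{\tau_i}\partial_{\tau_j}J_2 .
\end{equation}

\begin{lemma}\label{lemma-good}
Let $H'$ be a direct summand of $H^0$ with a homogeneous basis. If $\langle-,-\rangle$ is non-degenerate on $H'/uH'$, then $H'$ has a homogeneous basis whose Gram matrix is constant.
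\end{lemma}

\begin{proof}
Suppose that the Gram matrix is $Q_0+u^kQ_k+\cdots$ with $k\geq1$. Then $Q_k^T=(-1)^kQ_k$. The homogeneous change of basis $1-\frac12u^kQ_kQ_0^{-1}$ removes the term of order $k$. By homogeneity, only finitely many $k$ can occur.
\end{proof}

\subsection{A flat projection} In this subsection, $W_s$ is the restriction of $\bW$ to $\cS$, and $\cL=\cL(W_s)$.

\begin{lemma}\label{lemma-projection}
There is a $\C[[u]]$-linear idempotent $\Pi$ on $H^0$ that has degree $0$, reduces to $P$ modulo $u$, and satisfies $\Pi\cL\subset\cL$.
\end{lemma}

\begin{proof}
View $\ch(D)\in H^0(W)\otimes H^0(-W)$ as a map $H^0(-W)^\ast\to H^0$. Since $E_I=\id$, statement \eqref{eq-kernel} shows that $\ch(I)$ is an isomorphism. Put $\Gamma_\sigma=\ch(D_\sigma)\circ\ch(I)^{-1}$. This endomorphism of $H^0$ has degree $0$ and reduces to $E_{D_\sigma}$ modulo $u$.

The defects $I$ and $D_\sigma$ deform along $W_s$. By Lemma \ref{lemma-flat}, their Chern characters lie in $\cL\otimes\cL(-W_s)$, so they map $\cL(-W_s)^\ast$ to $\cL$. For $I$, this map is an isomorphism, because it is one modulo $(u,s)$. Therefore $\Gamma_\sigma\cL\subset\cL$.

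By \eqref{def-P} and Lemma \ref{lemma-compare}, the operator
\[
\Gamma=\frac1{\dim\cC}\sum_\sigma\epsilon_\sigma^{-1}(\dim\sigma)\Gamma_\sigma
\]
reduces to $P$ modulo $u$. So $\Gamma^2-\Gamma$ has degree $0$ and is divisible by $u$. In a homogeneous basis ordered by degree, it is strictly triangular, and hence nilpotent. Let $\Pi$ be the projection onto the generalized eigenspace of $\Gamma$ for the eigenvalue $1$. It is a polynomial in $\Gamma$ with complex coefficients, and it has all the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm-flat}} Choose a graded subspace $G_1\subset\Pi H^0$ that maps isomorphically onto $\Jac^\cC\cdot dx$, and extend it to a graded splitting $G$. Since $1$ is invariant, $[dx]\in G_1$. The argument for \eqref{eq-birkhoff} also gives
\[
\Pi H[[s]]=\Pi\cL\oplus u^{-1}G_1[u^{-1}][[s]].
\]
So $\Pi\cL\subset\cL$ contains an element of $[dx]+u^{-1}G_1[u^{-1}][[s]]$. By uniqueness, this element is $J|_\cS$. Thus
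\begin{equation}\label{eq-in-G1}
\tau|_\cS\text{ and }J_2|_\cS\text{ take values in }G_1=\Jac^\cC .
\end{equation}
In particular, $\cS\subset\tau^{-1}(\Jac^\cC)$. Both are smooth of dimension $r$, so they are equal.

(a) The Hessian spans the top degree of $\Jac$. If it is invariant, then $\mathrm{Res}\circ P=\mathrm{Res}$. Given a non-zero $\phi\in\Jac^\cC$, choose $\psi\in\Jac$ with $\mathrm{Res}(\phi\psi)\neq0$. Then $\mathrm{Res}(\phi P\psi)=\mathrm{Res}(P(\phi\psi))\neq0$. So the residue pairing is non-degenerate on $\Jac^\cC$. It follows that $H^0$ is the direct sum of $\Pi H^0$ and its orthogonal complement. Applying Lemma \ref{lemma-good} to both summands, we get a good splitting $G$ containing a subspace $G_1$ as above.

For this splitting, $\cS$ is a graded linear subspace in flat coordinates, and the metric is non-degenerate on it. The unit and the Euler field are tangent to it. By \eqref{eq-product} and \eqref{eq-in-G1}, its tangent spaces are closed under the product. So $\cS$ is a Frobenius submanifold.

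(b) Two homogeneous lifts of an element of $\Jac\cdot dx$ differ by an element of $uH^0$ of the same degree. Since $\deg u=2$, the hypothesis forces this difference to vanish. So the graded splitting is unique, and it is good by Lemma \ref{lemma-good}. For a simple singularity, all the degrees occurring in $\Jac$ lie in $[0,2)$. \qed

\section{Simple Singularities and Non-crystallographic Coxeter Groups}\label{sec-coxeter}

\subsection{Recognizing the symmetric locus} Let $W$ be a simple singularity. Then all the $t_i$ have positive degrees. So $\cS$ and the Frobenius structure are polynomial, and the tangent algebra of $\cB$ at a point is the Jacobi ring of the corresponding polynomial.

We use the following theorem of Hertling \cite[Theorem 5.25]{He}. Suppose that a germ of a Frobenius manifold is generically semisimple and that its Euler field is diagonal with positive weights in flat coordinates. Then it is a product of the Frobenius manifolds of irreducible finite Coxeter groups, all with the same Coxeter number. For each factor, the weights are proportional to the degrees of the basic invariants.

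\begin{lemma}\label{lemma-recognize}
Let $W_s$ be a homogeneous polynomial family along which every $D_\sigma$ deforms. Then its first order terms are invariant. Suppose further that they form a basis of $\Jac^\cC$, that the Hessian is invariant, and that some member of the family is a Morse function. Then $W_s$ is isomorphic to $\bW|_\cS$. If the $\deg s_i$ are proportional to the degrees of an irreducible Coxeter group, then $\cS$ is the Frobenius manifold of that group.
\end{lemma}

\begin{proof}
Differentiating $\delta_s^2=W_s(x)-W_s(y)$ at $s=0$ gives the first statement. After a homogeneous, and hence polynomial, change of the variables $x$, the family is induced from $\bW$. By Theorem \ref{thm-main}, the inducing map factors through $\cS$. It is homogeneous and bijective on tangent spaces, so it is an isomorphism onto $\cS$.

By Theorem \ref{thm-flat}, $\cS$ is a Frobenius submanifold. At a Morse point, its tangent algebra is a subalgebra of a reduced finite dimensional algebra, and so is semisimple. Hence Hertling's theorem applies. There is only one coordinate of top degree, so there is only one factor. An irreducible finite Coxeter group is determined by its degrees.
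\end{proof}

\subsection{The potential $x^h$} Let $h\geq5$ and $\zeta=e^{2\pi i/h}$. For an integer $\ell$ with $0\leq2\ell\leq h-2$, let $P_\ell$ be the rank one defect with entries $p_\ell=\prod_{|j|\leq\ell}(x-\zeta^jy)$ and $q_\ell=(x^h-y^h)/p_\ell$. By \cite{DRR} for odd $h$ and \cite{RW} in general, the $P_\ell$, suitably graded, are the simple objects of a spherical fusion subcategory $SO(3)_{h-2}$ of $\cD(x^h)$.

We have the classical factorization, also used in \cite{AGN},
\begin{equation}\label{eq-dickson}
\begin{gathered}
T_h(x,a)-T_h(y,a)=(x-y)(x+y)^{\varepsilon}\prod_{1\leq j<h/2}Q_j(x,y,a),\\
Q_j(x,y,a)=x^2-(\zeta^j+\zeta^{-j})xy+y^2+(\zeta^j-\zeta^{-j})^2a,
\end{gathered}
\end{equation}
where $\varepsilon=1$ for even $h$ and $\varepsilon=0$ for odd $h$. It shows that every $P_\ell$ deforms along $T_h(x,s_1)+s_2$. So $1$ and $x^{h-2}$ are invariant.

Suppose that $x^j$ is invariant for some $1\leq j\leq h-3$. Then $x^j-y^j=fp_1+gq_1$ for some homogeneous $f$ and $g$. Since $q_1$ is a form of degree $h-3$ in $x,y$, the polynomial $g$ is a constant. Setting $x=y=1$ gives $g=0$. So $x-\zeta y$ divides $x^j-y^j$, which is false.

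Thus $\Jac^\cC$ has the basis $1,x^{h-2}$, and it contains the Hessian. The polynomial $T_h(x,1)$ is Morse, and the degrees of the parameters are proportional to $(2,h)$. By Lemma \ref{lemma-recognize}, this proves the first row of Theorem \ref{thm-coxeter}.

\subsection{Fibonacci symmetries of $D_6$ and $E_8$} Now take $h=5$. By the first row and the proof of Corollary \ref{cor-relevant}, $\mathrm{Fib}$ acts on $T_5(x,a)$ by graded defects over $\C[a]$. Its non-trivial simple object goes to a rank one defect that deforms $P_1$. By \eqref{eq-dickson} and unique factorization, the entries of this defect are $(x-y)Q_1$ and $Q_2$, up to scalars.

Consider the potentials $W(x,z)=T_5(x,a(z))+w(z)$ in the following two cases, where $\deg x=2/5$.
\begin{itemize}
\item $a(z)=z$, $w=0$ and $\deg z=4/5$. Then $W=5x(z-x^2/2)^2-x^5/4$ has type $D_6$.
\item $a(z)=0$, $w=z^3$ and $\deg z=2/3$. Then $W$ has type $E_8$.
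\end{itemize}
We write $x',z'$ for the right variables of a defect.

\begin{lemma}\label{lemma-fib}
In both cases, $W$ has a fusion symmetry by $\mathrm{Fib}$. Up to shifts, the non-trivial simple object goes to the Koszul factorization $D$ with rows
\[
(z-z',\,R),\qquad \big(Q_2(x,x',a(z')),\ (x-x')Q_1(x,x',a(z'))\big),
\]
where $R=(W(x,z)-W(x,z'))/(z-z')$.
\end{lemma}

\begin{proof}
Let $M$ be a graded defect of $T_5(x,a)$ over $\C[a]$. Substitute $a=a(z)$, and view the result as a $\C[x,z]$-bimodule $\overline M$ on which $z$ acts in the same way from both sides. Its differential squares to $W(x,z)-W(x',z')$. Since $\overline M$ is free as a right module, $\Phi(M)=I_W\otimes\overline M$ is a graded defect of $W$.

The projection $\pi$ applied to the middle factor gives a map
\[
\Phi(M)\otimes\Phi(N)=I_W\otimes\overline M\otimes I_W\otimes\overline N\to I_W\otimes\overline M\otimes\overline N=\Phi(M\otimes N).
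\]
This is the right unitor of $\Phi(M)$ tensored with $\overline N$, so it is a homotopy equivalence. These maps are natural and strictly associative.

If $M$ has rank one, then $\Phi(M)$ is a Koszul factorization involving an internal variable $x''$ and a row with entry $x-x''$. Excluding this variable (see \cite[Lemma 2.3]{Wu}) leaves the row $(z-z',R)$ and the row of $\overline M$. For the unit, this gives $I_W$. So $\Phi$ is monoidal, and its composition with the action over $\C[a]$ sends the non-trivial simple object to $D$.

It remains to compute the endomorphisms of $D$. The elements $f_1=z-z'$ and $f_2=Q_2(x,x',a(z'))$ form a regular sequence. So $D$ is the stabilization of $N=\C[x,z,x',z']/(f_1,f_2)$, and $\End^\bullet(D)$ is the cohomology of the complex $\Hom(D,N)=N\otimes\bigwedge(\theta_1^\ast,\theta_2^\ast)$ \cite[Section 4]{Dy}. Here $\deg\theta_i^\ast=1-\deg f_i$, which is positive in both cases. So the degree $0$ part of $\End^\bullet(D)$ has dimension at most $1$. It is not zero because $D$ is minimal.
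\end{proof}

\begin{proof}[Proof of the last two rows of Theorem \ref{thm-coxeter}]
Both listed families have the form $T_5(x,a_s(z))+w_s(z)$. The formula in Lemma \ref{lemma-fib} makes sense for any such polynomial, so $D$ deforms along both families. Therefore $1,z,z^2$ are invariant for $D_6$, and $1,z,x^3,x^3z$ are invariant for $E_8$.

If $\phi$ is invariant, then $\phi(x,z)-\phi(x',z')$ lies in the ideal generated by the entries of $D$. In degree $2/5$, this ideal is zero. In degree $4/5$, it is contained in the span of $Q_2(x,x',a(z'))$ and $z-z'$, which does not contain $x^2-x'^2$. So neither $x$ nor $x^2$ is invariant.

For $D_6$, the ring $\Jac$ has the basis $1,x,x^2,z,xz,z^2$. Since $P$ preserves degrees, $P(x)=0$. By Lemma \ref{lemma-average}, $P(xz)=zP(x)=0$. So $\Jac^\cC$ has the basis $1,z,z^2$. For $E_8$, the basis elements $x^iz^j$, $i\leq3$, $j\leq1$, have distinct degrees. So $P(x)=P(x^2)=0$, and then $P(xz)=P(x^2z)=0$. So $\Jac^\cC$ has the basis $1,z,x^3,x^3z$.

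In both cases, $\Jac^\cC$ contains the top degree of $\Jac$, and so it contains the Hessian. The polynomial $T_5(x,1)+z^3+z$ is Morse. The critical points of $T_5(x,z)+z$ are given by
\[
z=cx^2,\qquad c^2-3c+1=0,\qquad (10c-5)x^3=-1 .
\]
These are $\mu=6$ distinct points, so this polynomial is Morse too. The degrees of the parameters are proportional to $(2,6,10)$ for $D_6$ and to $(2,12,20,30)$ for $E_8$. These are the degrees of $H_3$ and $H_4$. Lemma \ref{lemma-recognize} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGN} F. Ambrosino, M. R. Gaberdiel, Y. Nakayama, \emph{$\mathcal N=2$ RG flows, non-invertible symmetries and matrix factorisations}, arXiv:2608.02717.

\bibitem{Ar} V. I. Arnold, \emph{Critical points of functions on a manifold with boundary, the simple Lie groups $B_k$, $C_k$, $F_4$ and singularities of evolutes}, Russian Math. Surveys \textbf{33} (1978).

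\bibitem{BR} I. Brunner, D. Roggenkamp, \emph{B-type defects in Landau-Ginzburg models}, JHEP \textbf{08} (2007), 093.

\bibitem{BF} R.-O. Buchweitz, H. Flenner, \emph{A semiregularity map for modules and applications to deformations}, Compositio Math. \textbf{137} (2003).

\bibitem{CM} N. Carqueville, D. Murfet, \emph{Adjunctions and defects in Landau-Ginzburg models}, Adv. Math. \textbf{289} (2016), arXiv:1208.1481.

\bibitem{CR} N. Carqueville, I. Runkel, \emph{On the monoidal structure of matrix bi-factorizations}, J. Phys. A \textbf{43} (2010).

\bibitem{CLSWY} C.-M. Chang, Y.-H. Lin, S.-H. Shao, Y. Wang, X. Yin, \emph{Topological defect lines and renormalization group flows in two dimensions}, JHEP \textbf{01} (2019), 026.

\bibitem{CoR} C. C\'ordova, G. Rizi, \emph{Non-invertible symmetry in Calabi-Yau conformal field theories}, arXiv:2312.17308.

\bibitem{DRR} A. Davydov, A. Ros Camacho, I. Runkel, \emph{$N=2$ minimal conformal field theories and matrix bifactorisations of $x^d$}, Comm. Math. Phys. \textbf{357} (2018).

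\bibitem{Dy} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. \textbf{159} (2011).

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, AMS, 2015.

\bibitem{ENO} P. Etingof, D. Nikshych, V. Ostrik, \emph{On fusion categories}, Ann. of Math. \textbf{162} (2005).

\bibitem{FGSW} M. Faitg, A. M. Gainutdinov, C. Schweigert, J.-O. Willprecht, \emph{Deformations of mixed associators in module categories}, arXiv:2604.00837.

\bibitem{He} C. Hertling, \emph{Frobenius manifolds and moduli spaces for singularities}, Cambridge Tracts in Math. \textbf{151}, 2002.

\bibitem{Ka} R. M. Kaufmann, \emph{Singularities with symmetries, orbifold Frobenius algebras and mirror symmetry}, arXiv:math/0312417.

\bibitem{KR} M. Khovanov, L. Rozansky, \emph{Matrix factorizations and link homology}, Fund. Math. \textbf{199} (2008).

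\bibitem{LLS} C. Li, S. Li, K. Saito, \emph{Primitive forms via polyvector fields}, arXiv:1311.1659.

\bibitem{LLSS} C. Li, S. Li, K. Saito, Y. Shen, \emph{Mirror symmetry for exceptional unimodular singularities}, J. Eur. Math. Soc. \textbf{19} (2017), arXiv:1405.4530.

\bibitem{Pe} A. Perry, \emph{The semiregularity theorem for equivariant noncommutative varieties}, arXiv:2604.00511.

\bibitem{PV} A. Polishchuk, A. Vaintrob, \emph{Chern characters and Hirzebruch-Riemann-Roch formula for matrix factorizations}, Duke Math. J. \textbf{161} (2012).

\bibitem{RW} A. Ros Camacho, T. A. Wasserman, \emph{Landau-Ginzburg/conformal field theory correspondence for $x^d$ and module tensor categories}, arXiv:2206.01045.

\bibitem{Sa} K. Saito, \emph{Period mapping associated to a primitive form}, Publ. Res. Inst. Math. Sci. \textbf{19} (1983).

\bibitem{Sh} O. P. Shcherbak, \emph{Wavefronts and reflection groups}, Russian Math. Surveys \textbf{43} (1988).

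\bibitem{Sl} P. Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. \textbf{815}, Springer, 1980.

\bibitem{St} I. A. B. Strachan, \emph{Frobenius submanifolds}, J. Geom. Phys. \textbf{38} (2001), arXiv:math/9912081.

\bibitem{Wu} H. Wu, \emph{Equivariant colored $\mathfrak{sl}(N)$-homology for links}, J. Knot Theory Ramifications \textbf{21} (2012).

\bibitem{Zu} J.-B. Zuber, \emph{On Dubrovin topological field theories}, Modern Phys. Lett. A \textbf{9} (1994).

\end{thebibliography}

\end{document}
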